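\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Error bounds and non-uniqueness for the nonlocal mKdV equation]{Error bounds, non-uniqueness and parameter discovery for the nonlocal mKdV equation via physics-informed neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study which training data allow a physics-informed neural network (PINN) to recover a solution of the reverse-space-time nonlocal mKdV equation, and its nonlinear coefficient, on a window $[-L,L]\times[-T,T]$. We prove that on every window, data at $t=-T$ fail to determine the solution near a suitable kink, even with three boundary conditions. The same data are locally stable on every window for real solutions that are even or odd under the reflection. Moving the data to $t=0$ removes the obstruction. For every smooth solution, a small loss then bounds the error by a constant times its square root, with no assumption on the network. For the inverse problem, we show that the loss used so far has infimum zero for a whole interval of coefficients. The new loss, with one more scalar measurement, recovers the coefficient with Lipschitz stability.
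\end{abstract}

\maketitle

\section{Introduction}

Nonlocal integrable equations have been studied intensively since Ablowitz and Musslimani introduced the nonlocal nonlinear Schr\"odinger equation \cite{AM13}. A basic example that reverses both space and time is the nonlocal mKdV equation \cite{AM17,JZ}
\begin{equation}\label{mkdv}
u_t+u_{xxx}+a\,u\,u(-x,-t)\,u_x=0,
\end{equation}
usually with $a=6$. Its solitons have been obtained by inverse scattering \cite{JZ,ZY} and by Hirota's method \cite{GP}. Global solutions of the Cauchy problem on the line were constructed in \cite{LF}.

The PINN method \cite{RPK} trains a neural network on the residual of an equation and on its data. Peng and Chen applied it to the nonlocal Hirota equation \cite{PC1}. Zhu and Chen \cite{ZC} applied it to \eqref{mkdv} on windows $[-L,L]\times[-T,T]$, with data at $t=-T$ and Dirichlet data at $x=\pm L$. They learned eight exact solutions and estimated $a$. Later, Peng and Chen treated the reflected field as a second output of the network \cite{PC2}. The PINN results of these papers are numerical.

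Rigorous PINN error bounds are known for local dispersive equations, on intervals \cite{BKMM,GZ} and on the line \cite{ACFMV,FMV}. Their proofs propagate the error forward from the initial time. This cannot be done from $t=-T$ for \eqref{mkdv}, because the equation at that time involves the unknown state at $t=T$. Non-uniqueness of PINN minimizers caused by finitely many collocation points is studied in \cite{La}. The non-uniqueness found below belongs to the differential equation itself.

In this paper, we give what is, to our knowledge, the first error analysis of PINNs for a reverse-time equation. The main results are the following.
\begin{enumerate}
\item Data at $t=-T$ and three boundary conditions determine a solution of the local mKdV equation. For \eqref{mkdv} this fails on \emph{every} window: other real solutions with the same data bifurcate from a kink (Theorem \ref{kink}). We also characterize when these data are locally stable. They are so on every window for five of the eight solutions in \cite{ZC} (Theorems \ref{iff} and \ref{crit}).
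\item With data at $t=0$, a small loss $J$ forces an error $O(\sqrt J)$ for every smooth solution, every window and every network (Theorem \ref{centre}).
\item In the inverse problem of \cite{ZC}, on the very window used there, the loss does not determine $a$ (Theorem \ref{noid}). A corrected loss does, with convergence rates under noise (Theorem \ref{id} and Corollary \ref{rate}).
\end{enumerate}
All losses are taken in integral form. We do not analyse sampling errors or the optimizer, and we report no experiments.

The paper is arranged as follows. Sec.~2 derives energy laws, and Sec.~3 introduces the networks and losses. Data at $t=-T$ are treated in Sec.~4 and data at $t=0$ in Sec.~5. Sec.~6 concerns parameter discovery, and Sec.~7 concludes.

\section{Energy laws for the nonlocal mKdV equation}

Put $I=(-L,L)$, $Q=I\times(-T,T)$, $Rf(x,t)=f(-x,-t)$ and $f^\pm=(f\pm Rf)/2$. The words even and odd refer to $R$, which anticommutes with $\partial_x$ and $\partial_t$. Let
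$$
\A u=u_t+u_{xxx},\qquad N(u)=uu_xRu,\qquad P_a(u)=\A u+aN(u).
$$
Throughout, $u\in C^\infty(\overline Q)$ is a real or complex solution of $P_a(u)=0$, and $v=Ru$. We have $N(u+w)-N(u)=Bw+M(w)$, where
$$
Bw=v(uw)_x+uu_xRw,\qquad M(w)=u_xwRw+(vw+uRw+wRw)w_x .
$$
Hence, for $\hat u=u+w$ and any coefficient $\hat a$,
\begin{equation}\label{err}
\A w=P_{\hat a}(\hat u)-(\hat a-a)N(u)-\hat a\big(Bw+M(w)\big).
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_Q$ for the norms of $L^2(I)$ and $L^2(Q)$, and $\langle f,g\rangle=\iint_Qfg$. For a set of times $\Sigma$ let
$$
\|w\|_{X(\Sigma)}=\sup_{t\in\Sigma}\|w(t)\|+\|w_x\|_{L^2(I\times\Sigma)},\qquad \|f\|_{Y(\Sigma)}=\int_\Sigma\|f(t)\|\,dt,
$$
and omit $\Sigma$ if it is $[-T,T]$. Thus $X=C([-T,T];L^2)\cap L^2(-T,T;H^1)$. We also use $Z=C([-T,T];H^1_0)$ and $|w|_\partial^2=\sum_\pm\|w(\pm L,\cdot)\|^2_{H^1(-T,T)}$.

If $y$ is smooth and $y(\pm L,t)=0$, integration by parts against a smooth real weight $\omega(x)$ gives
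\begin{equation}\label{kato}
\frac{d}{dt}\int_I\omega|y|^2+3\int_I\omega'|y_x|^2=\big[\omega|y_x|^2\big]_{-L}^{L}+\int_I\omega'''|y|^2+2\operatorname{Re}\int_I\omega\bar y\,\A y .
\end{equation}
This is the Kato smoothing identity, used on an interval by Rosier \cite{Ro}.

\begin{lemma}\label{basic}
For smooth $y$ and $\Sigma=[t_0,t_1]\subset[-T,T]$,
\begin{equation}\label{lin}
\|y\|_{X(\Sigma)}\le C\big(\|y(t_0)\|+\|y_x(L,\cdot)\|_{L^2(\Sigma)}+|y|_\partial+\|\A y\|_{Y(\Sigma)}\big).
\end{equation}
If instead $\Sigma=-\Sigma$, then
\begin{equation}\label{nonlin}
\|Bw\|_{Y(\Sigma)}\le C|\Sigma|^{1/2}\|w\|_{X(\Sigma)},\qquad
\|M(w)\|_{Y(\Sigma)}\le C\big(\|w\|_{X(\Sigma)}^2+\|w\|_{X(\Sigma)}^3\big).
\end{equation}
The constants depend only on $L$, $T$ and $\sup(|u|+|u_x|)$.
\end{lemma}

\begin{proof}
Let $\ell$ be affine in $x$ and equal to $y$ at $x=\pm L$. Then $\|\ell\|_X+\|\ell_x(L,\cdot)\|_{L^2}+\|\A\ell\|_Y\le C|y|_\partial$. Applying \eqref{kato} to $y-\ell$ with $\omega=2L+x$ gives \eqref{lin}. The bound for $B$ is the Cauchy--Schwarz inequality in time. From $\|w\|_\infty^2\le C\|w\|(\|w\|+\|w_x\|)$ we get $\|w\|_{L^4(\Sigma;L^\infty)}\le C\|w\|_{X(\Sigma)}$. H\"older's inequality then bounds every term of $M$. For instance, $\|w\,Rw\,w_x\|_Y\le\|w\|^2_{L^4L^\infty}\|w_x\|_{L^2L^2}$.
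\end{proof}

Let $y=Sf$ be the semigroup solution of
$$
\A y=f,\qquad y(\cdot,-T)=0,\qquad y(\pm L,\cdot)=y_x(L,\cdot)=0 .
$$
Glass and Guerrero proved that \emph{$S$ is bounded from $L^2(Q)$ to $Z\cap L^2(-T,T;H^2)$}. See \cite[Sec.~2.3.2]{GG} or \cite[Prop.~2.4]{CPR}, where the reflected problem is written. By the Aubin--Lions lemma, $S:L^2(Q)\to X$ is therefore compact. If $f\in C_c^\infty(Q)$, then $f$ takes values in the domain of every power of the generator, so $Sf\in C^\infty(\overline Q)$. We prove identities and estimates for such $f$ and extend them to $L^2(Q)$ by density. Put
$$
\beta(y,z)=\int_Iy(x,T)z(x,T)\,dx+\int_{-T}^Ty_x(-L,t)z_x(-L,t)\,dt .
$$

\begin{lemma}\label{laws}
Let $y=Sf$ and $\tilde y=S\tilde f$. Let $z$ be smooth with $z(\pm L,\cdot)=0$, and let $U\in C([-T,T];H^1)$. Then
\begin{gather}
\langle f,z\rangle+\langle y,\A z\rangle=\beta(y,z),\qquad 2\langle f,y\rangle=\beta(y,y),\label{green}\\
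\langle f,R\tilde y\rangle=\langle\tilde f,Ry\rangle,\qquad \langle N'(U)y,R\tilde y\rangle=\langle N'(U)\tilde y,Ry\rangle,\label{sym}\\
\langle By,y\rangle=2\iint_Q\big(u^+(u^-)_x\,(y^+)^2-u^-(u^+)_x\,(y^-)^2\big).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is integration by parts. The choices $z=y$ and $z=R\tilde y$ give the next two, since $\beta(y,R\tilde y)=0$. Next,
$$
\langle N'(U)y,R\tilde y\rangle=\langle(Uy)_x,R(U\tilde y)\rangle+\langle UU_x,Ry\,R\tilde y\rangle,
$$
and both terms are symmetric in $y,\tilde y$. Finally, odd functions have integral zero, so
$$
\langle By,y\rangle=\tfrac12\iint_Q(vu_x-uv_x)\big((y^+)^2+(y^-)^2\big)+\tfrac12\iint_Q(uu_x-vv_x)\big((y^+)^2-(y^-)^2\big).
$$
Substituting $u=u^++u^-$ and $v=u^+-u^-$ gives \eqref{energy}.
\end{proof}

The use of time reversal to symmetrize an initial value problem, as in \eqref{sym}, goes back to Gurtin \cite{Gu}.

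\begin{lemma}\label{march}
If $w=Sf$ is real, $|f|\le C(|w|+|Rw|+|w_x|)$ and $\beta(w,w)=0$, then $w=0$.
\end{lemma}

\begin{proof}
Both $w$ and $Rw$ vanish at $t=-T$ and $x=\pm L$, and have zero derivative at $x=L$. Apply \eqref{lin} to both on $[t_0,t_1]\subset[-T,0]$. With $\Sigma=[t_0,t_1]\cup[-t_1,-t_0]$ we obtain
$$
\|w\|_{X(\Sigma)}\le C\big(\|w(t_0)\|+\|w(-t_0)\|+|\Sigma|^{1/2}\|w\|_{X(\Sigma)}\big).
$$
Start at $t_0=-T$ and advance in short steps of fixed length.
\end{proof}

\section{The PINN method and its loss functions}

A network $\hat u$ is a feedforward $\tanh$ network with two hidden layers. In the complex case it has two outputs, its real and imaginary parts. We use the following consequence of \cite[Thm.~5.1]{DLM}: \emph{for $U\in C^\infty(\overline Q)$ and $r>0$, there are networks of width at most $n$ whose distance from $U$ in $C^3(\overline Q)$ is $O(n^{-r})$.} Our error bounds hold for all smooth $\hat u$, and so for any depth.

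With $w=\hat u-u$, we consider the losses
\begin{align*}
J_0(\hat u,\hat a)&=\|P_{\hat a}(\hat u)\|_Q^2+\|w(-T)\|^2+\textstyle\sum_\pm\|w(\pm L,\cdot)\|_{L^2(-T,T)}^2,\\
J_1(\hat u,\hat a)&=\|P_{\hat a}(\hat u)\|_Q^2+\|w(-T)\|^2+|w|_\partial^2+\|w_x(L,\cdot)\|^2_{L^2(-T,T)},\\
J_2(\hat u,\hat a)&=\|P_{\hat a}(\hat u)\|_Q^2+\|w(0)\|^2+|w|_\partial^2+\|w_x(L,\cdot)\|^2_{L^2(0,T)}+\|w_x(-L,\cdot)\|^2_{L^2(-T,0)} .
\end{align*}
Up to weights, $J_0$ is the integral form of the loss in \cite{ZC}. The loss $J_1$ adds the third boundary condition that a third-order equation requires. The loss $J_2$ uses as many data as $J_1$, but places the time slice at $t=0$ and the Neumann data crosswise.

\begin{lemma}\label{approx}
Suppose that $U=U_0+Sf$ solves $P_{\hat a}(U)=0$, where $U_0$ is smooth and $f\in L^2(Q)$. Then there are networks $\hat u_j\to U$ in $C([-T,T];H^1)$ such that $\|P_{\hat a}(\hat u_j)\|_Q\to0$ and the data terms of $J_1$, evaluated on $\hat u_j-U_0$, tend to zero.
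\end{lemma}

\begin{proof}
Take $f_j\in C_c^\infty(Q)$ converging to $f$. The smooth functions $U_0+Sf_j$ have the data of $U_0$. Their residuals tend to zero, because $N$ is continuous from $C([-T,T];H^1)$ to $L^2(Q)$. Approximate them by networks in $C^3$.
\end{proof}

\section{Solutions of the nonlocal mKdV equation with data at $t=-T$}

\subsection{Regular windows}
We call the window \emph{regular} for $u$ if $w=-aSBw$ has only the zero solution in $X$, and \emph{resonant} otherwise. By the Fredholm alternative, regularity is equivalent to the invertibility of $1+aSB$ on $X$, and to that of $1+aBS$ on $L^2(Q)$.

\begin{theorem}\label{iff}
The window is regular if and only if there are $r,C>0$ such that every network with $\|\hat u-u\|_X\le r$ satisfies $\|\hat u-u\|_X\le CJ_1(\hat u,a)^{1/2}$.
\end{theorem}

\begin{proof}
Let $\varepsilon=J_1(\hat u,a)^{1/2}$. By \eqref{lin} and density, $\|w-S\A w\|_X\le C\varepsilon$ and $\|Sf\|_X\le C\|f\|_Y$. So \eqref{err} and \eqref{nonlin} give
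$$
\|(1+aSB)w\|_X\le C\big(\varepsilon+\|w\|_X^2+\|w\|_X^3\big).
$$
On a regular window we invert the operator and absorb the last two terms for small $r$.

On a resonant window take $\psi=Sf\ne0$ with $f=-aB\psi$. As in Lemma \ref{approx}, there are networks converging to $u+\sigma\psi$ whose losses converge to $\|aM(\sigma\psi)\|_Q^2=O(\sigma^4)$. Their errors converge to $|\sigma|\|\psi\|_X$, so the estimate fails as $\sigma\to0$.
\end{proof}

\begin{theorem}\label{crit}
The window is regular in each of the following cases.
\begin{enumerate}
\item[(i)] $u$ and $a$ are real, and $a\,u^+(u^-)_x\ge0\ge a\,u^-(u^+)_x$ on $Q$. In particular, every window is regular for a real solution with $Ru=\pm u$ and real $a$.
\item[(ii)] $2Tb_2e^{2\gamma T}<1$, where $\gamma=\frac12+\frac16b_0^2+b_1$ and
$$
b_0=\sup|auv|,\qquad b_1=\sup|avu_x|,\qquad b_2=\sup e^x|auu_x| .
$$
\end{enumerate}
\end{theorem}

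\begin{proof}
Let $w=-aSBw$. In case (i) we may take $w$ real. By \eqref{green} and \eqref{energy}, $\beta(w,w)=-2a\langle Bw,w\rangle\le0$, and Lemma \ref{march} applies.

In case (ii) put $n(t)=\|e^{x/2}w(t)\|$ and $d(t)=\|e^{x/2}w_x(t)\|$. Identity \eqref{kato} with $\omega=e^x$ gives
$$
(n^2)'+3d^2\le n^2+2b_0nd+2b_1n^2+2b_2\,n(t)\,n(-t).
$$
Since $2b_0nd\le3d^2+b_0^2n^2/3$, Gronwall's inequality gives $\sup n\le2Tb_2e^{2\gamma T}\sup n$. Hence $w=0$.
\end{proof}

Case (i) covers five solutions of \cite{ZC}. The bright--bright, dark, anti-dark and rational solutions are even, and the kink $-\tanh(x+2t)$ is odd.

Case (ii) covers the complex soliton used there for both the forward and the inverse problem:
\begin{equation}\label{cs}
u=\frac{\kappa e^{i(x+t)}}{1+e^{\kappa\eta}},\qquad \kappa=1+\tfrac32i,\quad \eta=x-\tfrac t4,\qquad a=6,\quad L=5,\quad T=\tfrac1{100}.
\end{equation}
To see this, put $\Delta=\cosh\eta+\cos(3\eta/2)$. Checking the ranges $|\eta|\le\pi/3$, $\pi/3\le|\eta|\le4/3$ and $|\eta|\ge4/3$ shows that $\Delta\ge1$. Moreover,
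$$
|uv|=\frac{13}{8\Delta},\qquad \Big|\frac uv\Big|=e^{-\eta},\qquad
\Big|\frac{u_x}u\Big|^2=\Big|\frac{i-(1+\frac i2)e^{\kappa\eta}}{1+e^{\kappa\eta}}\Big|^2\le\frac54\,\frac{\cosh\eta+1}{\Delta}\le\frac{15}4 .
$$
Thus $b_0\le9.75$, $b_1\le19$, $b_2\le19$ and $\gamma\le36$. It follows that $2Tb_2e^{2\gamma T}\le0.38e^{0.72}<1$.

\subsection{Kink solution}
Let $a=6$ and consider the kinks
$$
u_\lambda=\lambda(1-\tanh\xi),\qquad \xi=\lambda(x-4\lambda^2t).
$$
The first example of \cite{ZC} is $u_1$ with $L=T=4$. For $\lambda\le0$, every window is regular by Theorem \ref{crit}(i). The other sign behaves differently.

By a \emph{second solution} we mean a real function $U=u_\lambda+Sf\ne u_\lambda$ with $f\in L^2(Q)$ and $P_6(U)=0$. It lies in $C([-T,T];H^1)\cap L^2(-T,T;H^2)$. It has the same values as $u_\lambda$ at $t=-T$ and $x=\pm L$, and the same derivative at $x=L$.

\begin{theorem}\label{kink}
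Let $L,T>0$ be arbitrary and put $\lambda_1=\max\{4/L,\sqrt{L/(16T)}\}$. There is $\lambda_*\in(0,\lambda_1)$ such that the window is resonant for $u_{\lambda_*}$ and at least one of the following holds.
\begin{enumerate}
\item[(A)] For $\lambda=\lambda_*$ there are infinitely many second solutions, accumulating at $u_{\lambda_*}$.
\item[(B)] For every $\lambda$ in an open interval with endpoint $\lambda_*$ there is a second solution, and these converge uniformly to $u_{\lambda_*}$ as $\lambda\to\lambda_*$.
\end{enumerate}
Every second solution is a uniform limit of networks whose loss $J_1$ tends to zero.
\end{theorem}

For $L=T=4$ we get $\lambda_*<1$, so the example of \cite{ZC} lies beyond a resonance. We do not claim that $\lambda=1$ is itself resonant.

For $\lambda\ge0$ put $V=6\lambda^2\sech^2\xi$, $m=(12\lambda^3)^{1/2}\sech\xi$ and $D=\A+V\partial_x$. The functions $V$ and $m$ are even. A direct calculation gives
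\begin{equation}\label{split}
6Bw=B_0w-m^2w^+,\qquad B_0w=V(w^+)_x+(Vw^-)_x .
\end{equation}
The destabilizing term is $m^2w^+$. The next lemma shows that it can outweigh the boundary form $\beta$.

\begin{lemma}\label{test}
For $\lambda=\lambda_1$ there is a real even function $z$ with
$$
z(\pm L,\cdot)=0,\qquad Dz=0,\qquad \|mz\|_Q^2>2\beta(z,z).
$$
It is a limit in $Z\cap L^2(-T,T;H^2)$ of smooth even functions $z_j$ with $\|Dz_j\|_Q\to0$.
\end{lemma}

\begin{proof}
The change of variables $(x,t)\mapsto(\lambda x,\lambda^3t)$ multiplies both sides of the inequality by the same factor. So we may assume $\lambda=1$, $L\ge4$ and $T\ge T_1:=L/16$. Let $Q_\tau$ and $\beta_\tau$ refer to the window $(L,\tau)$.

\emph{Construction.} We have $D1=D\tanh\xi=0$ and $D(x\tanh\xi)=3(\tanh\xi)_{xx}+V\tanh\xi=0$. Hence
$$
z_0=L-x\tanh\xi
$$
is an even solution of $Dz_0=0$. Its boundary values are $z_0(\pm L,t)=p(\pm t)$, where $p(t)=L(1-\tanh(L-4t))$. Let
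$$
\ell=\frac{(L+x)p(t)+(L-x)p(-t)}{2L},\qquad \tilde z=\theta(t)(z_0-\ell),
$$
where $0\le\theta\le1$ is a smooth even cutoff, equal to $1$ for $|t|\le T_1$ and to $0$ for $|t|\ge T_1+\sigma$. For $t>0$ solve
$$
D\zeta=-D\tilde z,\qquad \zeta(\cdot,0)=0,\qquad \zeta(\pm L,\cdot)=\zeta_x(L,\cdot)=0 .
$$
By \eqref{lin}, this is done by contraction on successive short time intervals. Extend $\zeta$ evenly and put $z=\tilde z+\zeta$. Approximating $\A\zeta$ by functions in $C_c^\infty(I\times(0,T))$ gives the $z_j$. On $Q_{T_1}$, $z$ does not depend on $\theta$.

\emph{The main term on $Q_{T_1}$.} Write $b=4t$, so that $|b|\le L/4$ and $x=\xi+b$. If $h$ is odd and nonnegative on $(0,\infty)$, then $b\int_{-L-b}^{L-b}h\le0$, and so $\int_Ixh(\xi)\,dx\le\int_{\mathbb R}\xi h(\xi)\,d\xi$. The last integral is at most $1$ for $h=\sech^2\xi\tanh\xi$ and for $h=\sgn\xi-\tanh\xi$. Also $\int_I\sech^2\xi\,dx\ge2\tanh3\ge1.99$ and $\int_Ix\sgn\xi\,dx=L^2-b^2$. Therefore
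\begin{gather*}
\|mz_0\|_{Q_{T_1}}^2\ge24T_1(1.99L^2-2L)\ge2.235L^3,\\
\|z_0(T_1)\|^2\le\tfrac83L^3-2L\big(L^2-\tfrac1{16}L^2-1\big)=\tfrac{19}{24}L^3+2L .
\end{gather*}
Put $\mu=2Le^{-3L/2}\le0.02$. For $|t|\le T_1$ we have $|\partial_xz_0(-L,t)|\le1+2\mu$. Thus
$$
\beta_{T_1}(z_0,z_0)\le\tfrac{19}{24}L^3+2.14L\le0.93L^3 .
$$

\emph{The correction on $Q_{T_1}$.} Here $p$ is increasing and $0<p\le\mu$. Hence $|\ell|\le\mu$, $|\ell_x|\le\mu/(2L)$ and $|\ell_t|\le p'(t)+p'(-t)$. It follows that $\int_0^{T_1}\|D\ell\|\,dt\le1.2\mu\sqrt{2L}$. For $0<t<T_1$ we have $D\zeta=D\ell$, and $|V_x|\le5$. So \eqref{kato} with $\omega=1$ gives
$$
\Big(\|\zeta(t)\|^2+\int_0^t\zeta_x(-L,t')^2dt'\Big)^{1/2}\le1.2\,e^{5L/32}\mu\sqrt{2L}\le0.13 .
$$
The middle expression decreases for $L\ge4$, so it suffices to check $L=4$. Similarly, $\|\ell(t)\|\le0.06$ and $\|\ell_x(-L,\cdot)\|_{L^2(-T_1,T_1)}\le0.01$. Also $\zeta_x(-L,t)=0$ for $t<0$. Hence $z-z_0=\zeta-\ell$ satisfies
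$$
\sup_{|t|\le T_1}\|(z-z_0)(t)\|\le0.2,\qquad \beta_{T_1}(z-z_0,z-z_0)^{1/2}\le0.2 .
$$
Since $L\ge4$, the triangle inequality gives
\begin{gather*}
\|mz\|_{Q_{T_1}}\ge\sqrt{2.235L^3}-0.2\sqrt{1.5L}\ge1.43L^{3/2},\\
\big(2\beta_{T_1}(z,z)\big)^{1/2}\le\sqrt{1.86L^3}+0.2\sqrt2\le1.40L^{3/2}.
\end{gather*}

\emph{Longer windows.} Let $q(\tau)=\|mz\|^2_{Q_\tau}-2\beta_\tau(z,z)$. We have shown that $q(T_1)>0$. By \eqref{kato} and evenness,
$$
q'(\tau)=24\int_I(1+\tanh\xi)\sech^2\xi\;z^2\,dx\,\Big|_{t=\tau}-4z_x(L,\tau)^2\ge-4\tilde z_x(L,\tau)^2 .
$$
Thus $q(T)\ge q(T_1)-O(\sigma)$, which is positive for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kink}]
We use a Birman--Schwinger type reduction and then follow the idea of Rabinowitz's bifurcation theorem for potential operators \cite{Ra}. All functions are real, and $0\le\lambda\le\lambda_1$.

\emph{Step 1: reduction.} Parity and integration by parts give $\langle B_0w,w\rangle=0$ for $w\in Z$. By \eqref{green} and Lemma \ref{march}, $1+SB_0$ is injective, and hence invertible on $X$. So $G=(1+SB_0)^{-1}S$ is bounded from $L^2(Q)$ to $Z$, compact into $L^2(Q)$, and norm continuous in $\lambda$.

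Let $H$ be the even subspace of $L^2(Q)$. The map $M:Z\to L^2(Q)$ is a polynomial without constant or linear terms. By contraction, for $g$ in a small ball of $H$ independent of $\lambda$, the equation
$$
W=G\big(mg-6M(W)\big)
$$
has a unique small solution $W\in Z$. It is smooth in $g$, and continuous in $\lambda$ uniformly in $g$. Put $F_\lambda(g)=mW^+$. This is a compact map. If $g=F_\lambda(g)\ne0$, then \eqref{split} gives $W=-6S(BW+M(W))$, so $u_\lambda+W$ is a second solution.

The derivative $y$ of $W$ in a direction $h\in H$ solves $y=S(mh-\mathcal Cy)$, where $\mathcal Cy=6N'(u_\lambda+W)y+m^2y^+$. For two directions $h,\tilde h$, the identities \eqref{sym} give $\langle h,m\tilde y^+\rangle=\langle\tilde h,my^+\rangle$. Hence $F_\lambda'(g)$ is symmetric, and $g-F_\lambda(g)$ is the gradient of
$$
\Phi_\lambda(g)=\tfrac12\|g\|_Q^2-\int_0^1\langle F_\lambda(sg),g\rangle\,ds .
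$$
The Hessian at $0$ is $1-K_\lambda$, where $K_\lambda g=m(G(mg))^+$ is compact and self-adjoint. With $y=G(mg)$, \eqref{green} gives $2\langle K_\lambda g,g\rangle=\beta(y,y)\ge0$.

\emph{Step 2: an eigenvalue crosses $1$.} Let $\lambda=\lambda_1$, take $z$ from Lemma \ref{test}, and put $g=mz$ and $y=G(mg)$. By parity, $\langle B_0y,z_j\rangle=-\langle y,V\partial_xz_j\rangle$. So \eqref{green} gives $\langle mg,z_j\rangle+\langle y,Dz_j\rangle=\beta(y,z_j)$. In the limit,
$$
\|g\|_Q^4=\beta(y,z)^2\le2\langle K_{\lambda_1}g,g\rangle\,\beta(z,z).
$$
Since $\|g\|_Q^2>2\beta(z,z)$, we get $\|K_{\lambda_1}\|>1$. As $K_0=0$, the number $\lambda_*=\inf\{\lambda>0:\|K_\lambda\|>1\}$ lies in $(0,\lambda_1)$, and $\|K_{\lambda_*}\|=1$.

Whenever $\|K_\lambda\|=1$, the number $1$ is an eigenvalue, and \eqref{split} shows that the window is resonant. The compact operator $BS$ is analytic in $\lambda$ and vanishes at $\lambda=0$. By the analytic Fredholm theorem, the resonant values of $\lambda$ are isolated. Hence $\|K_\lambda\|<1$ just below $\lambda_*$, and $\|K_\lambda\|>1$ just above it.

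\emph{Step 3: bifurcation.} If $0$ is not an isolated critical point of $\Phi_{\lambda_*}$, then (A) holds. Otherwise choose a small $\rho$ such that $0$ is its only critical point in $\|g\|_Q\le\rho$. By compactness of $F_{\lambda_*}$ and continuity in $\lambda$, there is $\delta>0$ with
$$
\|\nabla\Phi_\lambda(g)\|_Q\ge\delta\qquad\text{for }\rho/2\le\|g\|_Q\le\rho\text{ and }\lambda\text{ near }\lambda_* .
$$
For the same reason, critical points of $\Phi_\lambda$ in the ball tend to $0$ as $\lambda\to\lambda_*$. The integral term of $\Phi_\lambda$ has a compact gradient, so it is weakly continuous. There are two cases.

Suppose that $0$ is a local minimum of $\Phi_{\lambda_*}$. We may take $\rho$ so small that $\Phi_{\lambda_*}\ge0$ on the ball. Its infimum on the sphere $\|g\|_Q=\rho/2$ is positive. Indeed, if $\Phi_{\lambda_*}(g_j)\to0$ on this sphere, a weak limit of the $g_j$ is an interior minimizer and so equals $0$. This forces $\Phi_{\lambda_*}(g_j)\to\rho^2/8$ along a subsequence, a contradiction. For $\lambda$ just above $\lambda_*$, $\Phi_\lambda$ is still positive on the sphere, and it takes negative values inside because $\|K_\lambda\|>1$. Its minimum inside the sphere is a nonzero critical point.

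Suppose that $0$ is not a local minimum. Choose $g_1$ with $\Phi_{\lambda_*}(g_1)<0$, so small that $\|g_1\|_Q<\rho/2$ and $\Phi_{\lambda_*}<\delta\rho/2$ on the segment $[0,g_1]$. These inequalities persist for $\lambda$ just below $\lambda_*$, where $0$ is a nondegenerate minimum. Consider the flow $\dot g=-\nabla\Phi_\lambda(g)$ in the open ball of radius $\rho$. The basin of attraction of $0$ is open and does not contain $g_1$. Let $g_2$ be the first point of the segment outside the basin. By continuous dependence, $\Phi_\lambda\ge0$ along the orbit of $g_2$. Crossing the annulus would lower $\Phi_\lambda$ by at least $\delta\rho/2$, so the orbit stays in the ball for all time. By compactness it accumulates at a critical point. This point is not $0$, since $g_2$ is outside the basin.

In both cases (B) holds. The last assertion follows from Lemma \ref{approx}.
\end{proof}

\section{Data-driven solutions with data at $t=0$}

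The line $t=0$ is mapped to itself by $R$. Data on this line fix both $u$ and $Ru$, so no resonance can occur.

\begin{theorem}\label{centre}
Let $|a|\le a_{\max}$. There are $C,\varepsilon_0>0$, depending only on $L$, $T$, $a_{\max}$ and $\sup(|u|+|u_x|)$, with the following property. If $\hat u$ is smooth, $|\hat a|\le a_{\max}$ and $J_2(\hat u,\hat a)^{1/2}+|\hat a-a|\le\varepsilon_0$, then
$$
\|\hat u-u\|_X\le C\big(J_2(\hat u,\hat a)^{1/2}+|\hat a-a|\big).
$$
\end{theorem}

\begin{proof}
We use the usual subdivision of the time interval, as in \cite{ACFMV}, but move outwards from $t=0$ in both directions at once. Put $\varepsilon=J_2^{1/2}$. For $0\le t_0\le t_1\le T$ let $\Sigma=\{t_0\le|t|\le t_1\}$ and $n=\|w\|_{X(\Sigma)}$.

Since $(Rw)_x(L,t)=-w_x(-L,-t)$, the loss contains the Neumann data of both $w$ and $Rw$ for $t>0$. Apply \eqref{lin} to both on $[t_0,t_1]$. By \eqref{err} and \eqref{nonlin},
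$$
n\le C_1\big(\eta+|\Sigma|^{1/2}n+n^2+n^3\big),\qquad \eta=\|w(t_0)\|+\|w(-t_0)\|+\varepsilon+|\Sigma|\,|\hat a-a|,
$$
with $C_1\ge1$. Choose $\sigma_0$ and $r$ with $C_1\sigma_0^{1/2}\le\frac14$ and $C_1(r+r^2)\le\frac14$. If $|\Sigma|\le\sigma_0$ and $n\le r$, then $n\le2C_1\eta$.

Now $n$ is continuous in $t_1$, and $n\le\eta$ at $t_1=t_0$. So if $|\Sigma|\le\sigma_0$ and $2C_1\eta<r$, then $n$ never reaches $r$, and $n\le2C_1\eta$. Start from $\|w(0)\|\le\varepsilon$ and repeat this step $\lceil2T/\sigma_0\rceil$ times. The smallness condition holds at every step if $\varepsilon_0$ is small.
\end{proof}

Unlike Theorem \ref{iff}, this result does not assume that $\hat u$ is close to $u$. It needs no bound on the weights or derivatives of the network, and it applies to all eight solutions of \cite{ZC}. The exponent $1/2$ is optimal: for smooth $\varphi\neq0$, the function $u+\sigma\varphi$ has error of order $\sigma$ and loss $O(\sigma^2)$.

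We also record the first step of the proof. If $\tau$ and $\varepsilon+\tau|\hat a-a|$ are small, then
\begin{equation}\label{short}
\|w\|_{X([-\tau,\tau])}\le C\big(\varepsilon+\tau|\hat a-a|\big),
\end{equation}
with $C$ independent of $\tau$. Here $|\hat a-a|$ itself need not be small.

\section{The PINN algorithm for parameter discovery}

As described in \cite{ZC}, the coefficient $a$ is learned from initial and Dirichlet data of the soliton \eqref{cs}. We first show that the loss built from these data does not determine it.

\begin{theorem}\label{noid}
Suppose that the window is regular for $u$, as it is for \eqref{cs}. There is $\delta>0$ such that, whenever $|\hat a-a|<\delta$ and $h\in C_c^\infty(-T,T)$ has $\|h\|_{H^1}<\delta$, the equation $P_{\hat a}(U)=0$ has a solution with the initial and Dirichlet data of $u$ and with $(U-u)_x(L,\cdot)=h$. Each such $U$ is a uniform limit of networks with $J_0(\cdot,\hat a)\to0$. Moreover,
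$$
\inf_{\hat u}J_0(\hat u,\hat a)=\inf_{\hat u}J_1(\hat u,\hat a)=0\qquad\text{for all }|\hat a-a|<\delta .
$$
\end{theorem}

\begin{proof}
Put $U_0=u+h(t)(x^2-L^2)/(2L)$ and $U=U_0+Sf$. Then $U$ has the required data, and the equation becomes
$$
f+\A U_0+\hat aN(U_0+Sf)=0 .
$$
The left side is a smooth map of $(f,\hat a,h)\in L^2(Q)\times\mathbb C\times H_0^1(-T,T)$ into $L^2(Q)$. It vanishes at $(0,a,0)$, where its derivative in $f$ is the invertible operator $1+aBS$. Apply the implicit function theorem and Lemma \ref{approx}. For $J_1$ take $h=0$.
\end{proof}

Thus $J_0$ leaves an infinite-dimensional family of solutions even when $a$ is known. For a solution that is smooth up to the corner $(L,-T)$, the equation at that point does fix $a$ if $N(u)\ne0$ there. A mean-square loss does not see this pointwise condition.

Now assume that $N(u)(\cdot,0)\not\equiv0$. This holds whenever $u(\cdot,0)$ is analytic and not constant, and so for all eight solutions of \cite{ZC}. Choose $\varphi\in C_c^\infty(I)$ with $\int_I\varphi\,N(u)(x,0)\,dx=1$. The choice uses only the data at $t=0$. We add one scalar measurement at a time $-\tau<0$:
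$$
J_3(\hat u,\hat a)=J_2(\hat u,\hat a)+\Big|\int_I\varphi(x)\,w(x,-\tau)\,dx\Big|^2 .
$$

\begin{theorem}\label{id}
Let $|a|\le a_{\max}$. There is $\tau_0>0$ such that, for every $\tau\in(0,\tau_0]$, there are $C,\varepsilon_0>0$ with the following property. If $\hat u$ is smooth, $|\hat a|\le a_{\max}$ and $J_3(\hat u,\hat a)\le\varepsilon_0^2$, then
$$
|\hat a-a|+\|\hat u-u\|_X\le C\,J_3(\hat u,\hat a)^{1/2}.
$$
\end{theorem}

\begin{proof}
Put $\varepsilon=J_3^{1/2}$, $\alpha=|\hat a-a|\le2a_{\max}$ and $n=\|w\|_{X([-\tau,\tau])}$. For small $\tau$ and $\varepsilon$, \eqref{short} gives $n\le C(\varepsilon+\tau\alpha)\le C(\varepsilon+\tau)\le1$.

Multiply \eqref{err} by $\varphi$ and integrate over $I\times(-\tau,0)$. The term with $N(u)$ has modulus $\tau\alpha(1+O(\tau))$. The terms with $P_{\hat a}(\hat u)$ and $w_t$ are $O(\varepsilon)$. The term with $w_{xxx}$ is $O(\tau n)$ after integration by parts. The remaining terms are bounded by \eqref{nonlin}. Therefore
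$$
\tau\alpha\le C\varepsilon+C(\tau^{1/2}+n)n\le C\varepsilon+C(\tau^{1/2}+\varepsilon)(\varepsilon+\tau\alpha),
$$
with constants independent of $\tau$. For small $\tau_0$ and $\varepsilon_0$ we absorb the term $\tau\alpha$ on the right and obtain $\alpha\le C\varepsilon/\tau$. After decreasing $\varepsilon_0$, Theorem \ref{centre} gives the bound for $\hat u-u$.
\end{proof}

\begin{corollary}\label{rate}
In the setting of Theorem \ref{id}, perturb the data by noise of total size at most $\sigma$ in the norms that occur in $J_3$. Suppose that $(\hat u_n,\hat a_n)$ minimizes the noisy loss, up to an additive tolerance $\eta^2$, over networks of width at most $n$ and $|\hat a|\le a_{\max}$. Then for every $r>0$,
$$
|\hat a_n-a|+\|\hat u_n-u\|_X\le C_r\,(n^{-r}+\sigma+\eta)
$$
as soon as the right side is small enough.
\end{corollary}

\begin{proof}
The square roots of the noisy and exact losses differ by at most $\sigma$. Comparison with $\hat a=a$ and a network approximating $u$ in $C^3$ gives $J_3(\hat u_n,\hat a_n)^{1/2}\le C_rn^{-r}+2\sigma+\eta$. Apply Theorem \ref{id}.
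\end{proof}

\section{Conclusion}

In this paper, we have shown that the position of the training data decides whether a small PINN loss certifies a solution of the nonlocal mKdV equation. Data at $t=-T$ pose a two-point problem in time. With three boundary conditions this problem is locally stable for real even or odd solutions, but on every window it loses uniqueness near some kink. Data at $t=0$ with crosswise Neumann values give a linear error bound for every smooth solution. One further measurement then determines the nonlinear coefficient.

These results do not contradict the accurate computations of \cite{ZC}. They show that, on regular windows, such accuracy cannot be inferred from a small value of the loss used there. Two questions remain open: whether the particular kink $u_1$ has a second solution on $[-4,4]^2$, and whether a practical optimizer reaches the tolerance in Corollary \ref{rate}.

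\begin{thebibliography}{99}
\bibitem{AM13} M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013) 064105.
\bibitem{AM17} M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear equations, arXiv:1610.02594.
\bibitem{JZ} J.-L. Ji, Z.-N. Zhu, Soliton solutions of an integrable nonlocal modified Korteweg--de Vries equation through inverse scattering transform, arXiv:1603.03994.
\bibitem{ZY} G. Zhang, Z. Yan, A unified inverse scattering transform and soliton solutions of the nonlocal modified KdV equation with non-zero boundary conditions, arXiv:1810.12143.
\bibitem{GP} M. G\"urses, A. Pekcan, Nonlocal modified KdV equations and their soliton solutions, arXiv:1711.01588.
\bibitem{LF} A. Liu, E. Fan, Existence of global solutions to the nonlocal mKdV equation on the line, arXiv:2305.16802.
\bibitem{RPK} M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019) 686--707.
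\bibitem{PC1} W.-Q. Peng, Y. Chen, $N$-double poles solutions for nonlocal Hirota equation with nonzero boundary conditions using Riemann--Hilbert method and PINN algorithm, arXiv:2111.12424.
\bibitem{ZC} J. Zhu, Y. Chen, Data driven solutions and parameter discovery of the nonlocal mKdV equation via deep learning method, arXiv:2212.08332.
\bibitem{PC2} W.-Q. Peng, Y. Chen, $PT$ symmetric PINN for integrable nonlocal equations: forward and inverse problems, arXiv:2312.13629.
\bibitem{BKMM} G. Bai, U. Koley, S. Mishra, R. Molinaro, Physics informed neural networks (PINNs) for approximating nonlinear dispersive PDEs, arXiv:2104.05584.
\bibitem{GZ} J. Gao, Y. Zakharian, PINNs error estimates for nonlinear equations in $\mathbb R$-smooth Banach spaces, arXiv:2305.11915.
\bibitem{ACFMV} M. \'A. Alejo, L. Cossetti, L. Fanelli, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in nonlinear Schr\"odinger equations placed on unbounded domains, arXiv:2409.17938.
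\bibitem{FMV} R. Freire, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in generalized KdV equations placed on unbounded domains, arXiv:2601.00779.
\bibitem{La} A. Langer, The ill-posed foundations of physics-informed neural networks and their finite-difference variants, arXiv:2601.07017.
\bibitem{Ro} L. Rosier, Exact boundary controllability for the Korteweg--de Vries equation on a bounded domain, ESAIM Control Optim. Calc. Var. 2 (1997) 33--55.
\bibitem{GG} O. Glass, S. Guerrero, Some exact controllability results for the linear KdV equation and uniform controllability in the zero-dispersion limit, Asymptot. Anal. 60 (2008) 61--100.
\bibitem{CPR} R. A. Capistrano-Filho, A. F. Pazoto, L. Rosier, Internal controllability of the Korteweg--de Vries equation on a bounded domain, arXiv:1401.6833.
\bibitem{Gu} M. E. Gurtin, Variational principles for linear initial-value problems, Quart. Appl. Math. 22 (1964) 252--256.
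\bibitem{DLM} T. De Ryck, S. Lanthaler, S. Mishra, On the approximation of functions by tanh neural networks, arXiv:2104.08938.
\bibitem{Ra} P. H. Rabinowitz, A bifurcation theorem for potential operators, J. Funct. Anal. 25 (1977) 412--424.
\end{thebibliography}

\end{document}
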